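\documentclass{article}
\usepackage{amsmath, amssymb}
\def\qed{\ensuremath{\Box}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\newenvironment{proof}{\smallskip\par\noindent\textit{Proof. }}{\hfill\qed\medskip\par}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Strong chromatic index of graphs\\ with few crossings per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong chromatic index $\chi'_s(G)$ is the least number of induced matchings into which the edges of a graph $G$ can be partitioned. A graph is \emph{1-planar} if it can be drawn in the plane with at most one crossing on each edge. Bensmail, Dross, Hocquard and Sopena constructed 1-planar graphs of maximum degree $\Delta$ with $\chi'_s=6\Delta-12$, and Wang, Song, Wang and Wang proved the upper bound $14\Delta$. We determine the correct coefficient of $\Delta$ by showing that every 1-planar graph satisfies $\chi'_s(G)\leq 6\Delta+192$. More generally, for graphs drawn on a fixed surface with at most $k$ crossings per edge, we show that the optimal coefficient of $\Delta$ equals the supremum of the fractional chromatic number over the class.
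\end{abstract}

\section{Introduction}

Two distinct edges of a graph \emph{conflict} if they have a common end, or if an end of one is adjacent to an end of the other. A set of edges with no conflicting pair is an \emph{induced matching}. A \emph{strong edge colouring} gives different colours to conflicting edges, and the least number of colours in such a colouring of $G$ is the \emph{strong chromatic index} $\chi'_s(G)$. This parameter goes back to Fouquet and Jolivet~\cite{FJ}. Erd\H{o}s and Ne\v set\v ril conjectured that it is at most $\frac54\Delta^2$ for graphs of maximum degree $\Delta$, and a recent preprint of Cheng and Wang~\cite{CW} proves this for $\Delta\geq 1275$.

For sparse graphs the bound is linear in $\Delta$, and the main problem is to find the coefficient. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} solved it for planar graphs: $4\Delta+4$ colours always suffice, and $4\Delta-4$ may be needed. Their proof splits the edges into matchings, contracts each matching, and applies the Four Colour Theorem. Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP} extended it to every class closed under contracting edges and attaching pendant edges. For such a class, they showed that the coefficient lies between the suprema of the fractional chromatic number and of the chromatic number.

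A graph is \emph{1-planar} if it has a drawing in the plane in which each edge is crossed at most once. Every graph has a 1-planar subdivision, so this class is far from being closed under contraction, and its coefficient has remained open. Bensmail, Dross, Hocquard and Sopena~\cite{BDHS} began the study of this problem. They proved an upper bound of roughly $24\Delta$ and gave examples that need $6\Delta-12$ colours. Wang, Song, Wang and Wang~\cite{WSWW} lowered the upper bound to $14\Delta$ by bounding the degeneracy of the contracted graphs. To our knowledge, this is the best earlier bound. We show that the coefficient is 6.

\begin{theorem}\label{thm:main}
Every 1-planar graph $G$ with maximum degree $\Delta$ satisfies
\[
\chi'_s(G)\leq \min\{6\Delta+192,\ 11\Delta+11\}.
\]
\end{theorem}

The first bound is optimal apart from its constant term. The second ensures that the theorem improves on $14\Delta$ for every $\Delta\geq 4$.

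The method applies to any surface and any bounded number of crossings per edge. For a class $\cG$ of graphs, let $\chi(\cG)$ and $\chi_f(\cG)$ be the suprema of the chromatic number and of the fractional chromatic number over $\cG$. Let $\chi'_s(\cG,\Delta)$ be the largest strong chromatic index of a graph in $\cG$ with maximum degree at most $\Delta$.

\begin{theorem}\label{thm:general}
Let $\Sigma$ be a surface, let $k\geq 0$ be an integer, and let $\cG$ be the class of graphs that can be drawn on $\Sigma$ with at most $k$ crossings on each edge. Then:
\begin{enumerate}
\item[(i)] there is a constant $C$ such that $\chi'_s(\cG,\Delta)\leq\chi(\cG)\Delta+C$ for all $\Delta$;
\item[(ii)] $\displaystyle\lim_{\Delta\to\infty}\chi'_s(\cG,\Delta)/\Delta=\chi_f(\cG)$.
\end{enumerate}
\end{theorem}

Both proofs rest on a choice of the matchings to be contracted. Whenever an edge is put in a matching, we require that each edge crossing it has a designated end which no other edge of the matching covers. The crossings that obstruct the contraction then disappear. We show that this requirement costs only a bounded number of extra matchings.

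\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and surfaces are compact, connected and without boundary. In a \emph{drawing}, the vertices are distinct points and the edges are simple arcs with no vertex in their interior. Two arcs have finitely many common interior points, called \emph{crossings}, and no point is interior to three arcs. A \emph{$k$-drawing} is a drawing with at most $k$ crossings on each edge. We allow adjacent edges to cross. It is well known that they do not cross in a 1-drawing with the fewest crossings.

An \emph{$(a{:}b)$-colouring} assigns to each vertex a $b$-element subset of $\{1,\ldots,a\}$ so that adjacent vertices receive disjoint sets. The fractional chromatic number $\chi_f(H)$ is the minimum of $a/b$ over all such colourings of $H$. Choosing a colour class of an optimal colouring at random gives an independent set that contains each vertex with probability $1/\chi_f(H)$.

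We use the following two results.

\begin{theorem}[Borodin~\cite{Borodin}]\label{thm:borodin}
Every 1-planar graph is 6-colourable.
\end{theorem}

\begin{theorem}[Dujmovi\'c, Eppstein and Wood~\cite{DEW}]\label{thm:dew}
Let $H$ have a $k$-drawing on a surface of Euler genus $g$. Then $V(H)$ has a partition into layers $V_0,V_1,\ldots$, with every edge inside a layer or between consecutive layers, and $H$ has a tree-decomposition in which each bag has at most $(4g+6)(k+1)$ vertices in each layer.
\end{theorem}

A 1-planar graph on $n\geq 1$ vertices has fewer than $4n$ edges~\cite{PT}. The edges of a $k$-drawing can be greedily split into $k+1$ classes without crossings. Hence, by Euler's formula, a $k$-drawing on a surface of Euler genus $g$ has at most $3(g+1)(k+1)n$ edges. By a theorem of Hakimi~\cite{Hakimi}, if $\rho$ is an integer and every subgraph has at most $\rho$ times as many edges as vertices, then the graph has an orientation with out-degrees at most $\rho$. This gives the following.

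\begin{observation}\label{obs:orient}
A 1-planar graph has an orientation with out-degrees at most 4. A graph with a $k$-drawing on a surface of Euler genus $g$ has an orientation with out-degrees at most $3(g+1)(k+1)$.
\end{observation}

Suppose that $G$ has been oriented, each edge being directed from its \emph{tail} to its \emph{head}. A \emph{star} is a nonempty set $B$ of edges with a common head, called its \emph{centre}. We write $V(B)$ for the set of ends of the edges in $B$. A \emph{packing} is a set $\cF$ of stars whose sets $V(B)$ are pairwise disjoint. The graph $G_\cF$ has vertex set $\cF$, and two distinct stars $B,B'$ are adjacent in it if some edge of $G$ joins $V(B)$ to $V(B')$. We identify a single edge with the star containing just that edge, so that a matching $M$ is a packing and $G_M$ is defined.

For $b=1$, the next lemma is the argument of Faudree et al.~\cite{FGST}, which Basavaraju and Francis~\cite{BF} stated for arbitrary graphs.

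\begin{lemma}\label{lem:product}
Suppose that $E(G)$ is partitioned into stars with at most $b$ edges each, and that these stars are partitioned into packings $\cF_1,\ldots,\cF_t$. If every $G_{\cF_i}$ has an $(a{:}b)$-colouring, then $\chi'_s(G)\leq ta$.
\end{lemma}
\begin{proof}
Colour the graphs $G_{\cF_i}$ from pairwise disjoint sets of $a$ colours. Give the edges of each star distinct colours from the $b$ colours assigned to that star. Two edges of the same colour then lie in distinct nonadjacent stars of one packing, so they do not conflict.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ be a graph with a fixed drawing and a fixed orientation. The \emph{territory} of a star $B$ is the set
\[
T(B)=V(B)\cup\{\text{tails of the edges that cross an edge of }B\}.
\]
Stars with pairwise disjoint territories form a packing. We first show that they can be contracted without leaving the class.

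\begin{lemma}\label{lem:contract}
Let $G$ have a $k$-drawing on $\Sigma$, and let $\cF$ be a set of stars with pairwise disjoint territories. Then $G_\cF$ has a $k$-drawing on $\Sigma$.
\end{lemma}
\begin{proof}
For $B\in\cF$, let $K_B\subseteq\Sigma$ be the union of the arcs of $B$. This set is connected. For each edge $BB'$ of $G_\cF$, choose one edge of $G$ between $V(B)$ and $V(B')$, and call it a \emph{link}. Erase everything except the sets $K_B$ and the links. For $B,B'\in\cF$, we have:
\begin{itemize}
\item[$(*)$] if an edge with its tail in $V(B)$ crosses an edge of $B'$, then $B'=B$.
\end{itemize}
Indeed, the tail of such an edge belongs to both $T(B)$ and $T(B')$.

By $(*)$, the sets $K_B$ are pairwise disjoint. Now let $f$ be a link with its tail in $V(B)$ and its head in $V(B')$. Again by $(*)$, every point of $f$ that lies in one of these sets is either the head of $f$ or a point of $K_B$. Follow $f$ from its head until it first meets $K_B$, and erase the rest of $f$. The shortened arc joins $K_{B'}$ to $K_B$, and its interior avoids $K_{B''}$ for every $B''\in\cF$.

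Regard each $K_B$ as a connected graph embedded in $\Sigma$. Its vertices are the points of $V(B)$, the crossings between edges of $B$, and the ends of shortened links that lie in $K_B$. Replace this graph by a spanning tree. We obtain pairwise disjoint embedded trees that avoid the interiors of the links. Contracting each tree to a point gives a surface homeomorphic to $\Sigma$ and creates no crossing. The links now form a $k$-drawing of $G_\cF$.
\end{proof}

It remains to split the stars into few sets with pairwise disjoint territories. This is a problem on colouring the edges of a hypergraph. In the next lemma, different members of the family may be equal as sets.

\begin{lemma}\label{lem:schedule}
Let $D$, $p$ and $r$ be positive integers, and let $\cH$ be a finite family of nonempty subsets of a finite set $V$. Suppose that:
\begin{enumerate}
\item[(i)] each member of $\cH$ has at most $r$ vertices;
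\item[(ii)] each vertex lies in at most $D$ members;
\item[(iii)] each nonempty $U\subseteq V$ contains a vertex that lies in at most $p$ of the members $h$ with $|h\cap U|\geq 2$.
\end{enumerate}
Then $\cH$ can be partitioned into at most $D+(r-1)(p-1)$ subfamilies, each consisting of pairwise disjoint sets.
\end{lemma}
\begin{proof}
Choosing the vertices from last to first, order $V$ as $v_1,\ldots,v_n$ so that $v_i$ has the property in (iii) for $U=\{v_1,\ldots,v_i\}$. Each vertex then lies in at most $p$ members of which it is not the first vertex.

Colour the members greedily in the order of their first vertices, breaking ties arbitrarily. Consider a member $h$ with first vertex $v$. At most $D-1$ earlier members contain $v$. Let $u$ be any other vertex of $h$. An earlier member containing $u$ has its first vertex no later than $v$, so $u$ is not its first vertex. Since $u$ is not the first vertex of $h$ either, at most $p-1$ earlier members contain $u$. Thus $h$ meets at most $D-1+(r-1)(p-1)$ earlier members, and a colour is available for it.
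\end{proof}

\begin{lemma}\label{lem:matchings}
The edges of a 1-planar graph $G$ with maximum degree $\Delta$ can be partitioned into at most $\Delta+32$ matchings $M$ such that each $G_M$ is 1-planar.
\end{lemma}
\begin{proof}
Fix a 1-drawing of $G$ and an orientation with out-degrees at most 4. For a crossed edge $e$, let $\tau(e)$ be the tail of the edge that crosses it. Then $T(e)$ consists of the ends of $e$, together with $\tau(e)$ if $e$ is crossed. Each vertex equals $\tau(e)$ for at most 4 edges $e$, because each of its outgoing edges is crossed at most once. Hence the family $(T(e))_{e\in E(G)}$ satisfies conditions (i) and (ii) of Lemma~\ref{lem:schedule} with $r=3$ and $D=\Delta+4$.

Let $U\subseteq V(G)$ be nonempty. Let $E_1$ be the set of edges with both ends in $U$, and let $E_2$ be the set of crossed edges $e$ with $\tau(e)\in U$. Then $|E_1|<4|U|$ and $|E_2|\leq 4|U|$. If $|T(e)\cap U|\geq 2$, then $e\in E_1\cup E_2$. If $|T(e)\cap U|=3$, then $e\in E_1\cap E_2$. Therefore
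\[
\sum_{e\colon |T(e)\cap U|\geq 2}|T(e)\cap U|\;\leq\; 2|E_1|+2|E_2|\;<\;16|U|,
\]
and condition (iii) holds with $p=15$.

Lemma~\ref{lem:schedule} partitions $E(G)$ into at most $\Delta+4+2\cdot 14=\Delta+32$ sets, in each of which the territories are pairwise disjoint. Each of these sets $M$ is a matching, and $G_M$ is 1-planar by Lemma~\ref{lem:contract}.
\end{proof}

For the second bound in Theorem~\ref{thm:main}, we use arbitrary matchings.

\begin{lemma}\label{lem:eleven}
If $M$ is a matching in a 1-planar graph $G$, then $G_M$ is 11-colourable.
\end{lemma}
\begin{proof}
Every induced subgraph of $G_M$ is of the form $G_{M'}$ with $M'\subseteq M$. It therefore suffices to show that $G_M$ has fewer than $11m/2$ edges whenever $m=|M|\geq 1$, since this implies that $G_M$ is 10-degenerate.

Take a 1-drawing of the subgraph induced by the $2m$ ends of $M$ in which no adjacent edges cross. Let it have $x$ crossings. Joining each crossing to the four ends of its two edges gives a simple bipartite plane graph with $x+2m$ vertices and $4x$ edges. Hence $4x<2(x+2m)$, that is, $x<2m$. Let $j$ be the number of crossings between two edges of $M$, so that $j\leq m/2$.

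At each of the other $x-j$ crossings, delete an edge that is not in $M$. At each crossing between edges $e$ and $f=yz$ of $M$, make the crossing a vertex and contract both halves of $e$. This produces a vertex $v_e$ adjacent to both $y$ and $z$. Contract the remaining $m-2j$ edges of $M$ and remove parallel edges. The result is a planar graph with $m+j$ vertices, and so with at most $3(m+j)$ edges.

Now identify $y$ with $z$ for each of the $j$ edges $f$. The two edges $v_ey$ and $v_ez$ become parallel, and these $j$ pairs of edges are disjoint. The resulting simple graph thus has at most $3m+2j$ edges. It contains all but at most $x-j$ edges of $G_M$. Hence $G_M$ has at most $3m+x+j<11m/2$ edges.
\end{proof}

By Lemma~\ref{lem:matchings}, Theorem~\ref{thm:borodin} and Lemma~\ref{lem:product} with $b=1$, we have $\chi'_s(G)\leq 6(\Delta+32)$. By Vizing's theorem, $E(G)$ can also be partitioned into $\Delta+1$ matchings, so Lemmas~\ref{lem:eleven} and~\ref{lem:product} give $\chi'_s(G)\leq 11(\Delta+1)$. This completes the proof of Theorem~\ref{thm:main}.

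\bigskip

\noindent\textbf{Tightness: }
The lower bound $6\Delta-12$ is due to Bensmail et al.~\cite{BDHS}, and we include a construction for completeness. Let $\Delta\geq 5$. Draw $K_6$ as a triangular prism with both diagonals added inside each quadrilateral face. The three edges between the two triangles of the prism are uncrossed and form a perfect matching. Replace each of them by $\Delta-4$ internally disjoint paths of length two. The resulting graph is 1-planar, has maximum degree $\Delta$, and has $12+6(\Delta-4)=6\Delta-12$ edges.

Every edge has an end among the six original vertices. Any two of these six vertices either are adjacent or have the same neighbourhood. It follows that any two edges conflict, so the strong chromatic index is $6\Delta-12$.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Throughout this section, $\Sigma$, $k$ and $\cG$ are as in Theorem~\ref{thm:general}, and $g$ is the Euler genus of $\Sigma$. The class $\cG$ is closed under taking subgraphs and attaching pendant edges. By the edge bound in Section~\ref{sec:prelim}, $\chi(\cG)$ is finite. We will use Lemma~\ref{lem:schedule} in the following form.

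\begin{corollary}\label{cor:centred}
Let $\cH$ be a finite family of sets of size at most $r$, each with a distinguished vertex called its centre. Suppose that each vertex is the centre of at most $D_0$ members, and lies in at most $\lambda\geq 1$ members of which it is not the centre. Then $\cH$ can be partitioned into at most $D_0+r^2\lambda$ subfamilies of pairwise disjoint sets.
\end{corollary}
\begin{proof}
A member that meets a set $U$ in two or more vertices has a vertex in $U$ other than its centre. There are at most $\lambda|U|$ such members, and each has at most $r$ vertices in $U$. Lemma~\ref{lem:schedule} therefore applies with $p=r\lambda$ and $D=D_0+\lambda$, and $D+(r-1)(p-1)\leq D_0+r^2\lambda$.
\end{proof}

\begin{lemma}\label{lem:stars}
If every graph in $\cG$ has an $(a{:}b)$-colouring, then there is a constant $C$ such that $\chi'_s(\cG,\Delta)\leq \frac{a}{b}\Delta+C$ for all $\Delta$.
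\end{lemma}
\begin{proof}
Let $G\in\cG$ have maximum degree at most $\Delta$. Fix a $k$-drawing of $G$ on $\Sigma$ and an orientation with out-degrees at most $\rho=3(g+1)(k+1)$. Partition the edges entering each vertex into at most $\lceil\Delta/b\rceil$ stars with at most $b$ edges each. Every territory has at most $r=1+b(k+1)$ vertices. Let the centre of $T(B)$ be the centre of $B$.

Suppose that $v\in T(B)$ and that $v$ is not the centre of $B$. Then some edge leaving $v$ belongs to $B$ or crosses an edge of $B$. Each edge leaving $v$ does this for at most $k+1$ stars. So Corollary~\ref{cor:centred} applies with $D_0=\lceil\Delta/b\rceil$ and $\lambda=\rho(k+1)$.

It partitions the stars into at most $\lceil\Delta/b\rceil+r^2\lambda$ packings $\cF$, each with pairwise disjoint territories. By Lemma~\ref{lem:contract}, each $G_\cF$ belongs to $\cG$. Lemma~\ref{lem:product} now gives $\chi'_s(G)\leq a(\Delta/b+1+r^2\lambda)$, where $r$ and $\lambda$ do not depend on $G$ or $\Delta$.
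\end{proof}

Taking $a=\chi(\cG)$ and $b=1$ proves Theorem~\ref{thm:general}(i). For part (ii), we need a single pair $(a,b)$ that works for the whole class and has $a/b$ close to $\chi_f(\cG)$.

An \emph{elimination forest} of a graph $H$ is a rooted forest on $V(H)$ in which one end of each edge of $H$ is an ancestor of the other. Its \emph{height} is the largest number of vertices on a path from a root to a leaf. The \emph{treedepth} of $H$ is the least height of an elimination forest. The first proposition below is a form of a result of Dvo\v r\'ak and Sereni~\cite{DS}. Both propositions are proved in the appendix.

\begin{proposition}\label{pro:chordal}
Let $w\geq 1$ and $s\geq 2$, and let $H$ be a chordal graph with clique number at most $w$. There is a map $\phi\colon V(H)\to\mathbb{Z}_s^w$ such that, for every $\alpha\in\mathbb{Z}_s^w$, the set
\[
X_\alpha=\{v\in V(H)\colon \phi_j(v)\neq\alpha_j\text{ for all }1\leq j\leq w\}
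\]
induces a subgraph of treedepth at most $s^w$.
\end{proposition}

\begin{proposition}\label{pro:round}
Let $H$ have treedepth at most $d$, and let $\chi_f(H)\leq c$. For every integer $m\geq 1$, there are independent sets $I_1,\ldots,I_m$ in $H$ such that each vertex lies in at least $m/c-d2^d$ of them.
\end{proposition}

The next proof combines these with the layer-deletion method of Baker~\cite{Baker}.

\begin{lemma}\label{lem:uniform}
For every $\varepsilon>0$, there are positive integers $a$ and $b$ such that $a/b\leq\chi_f(\cG)+\varepsilon$ and every graph in $\cG$ has an $(a{:}b)$-colouring.
\end{lemma}
\begin{proof}
Let $c=\chi_f(\cG)$, and choose an integer $q\geq 2$ with $c(1-1/q)^{-2}<c+\varepsilon$. Put
\[
w=(4g+6)(k+1)q,\qquad s=wq,\qquad d=s^w,\qquad N=qs^w.
\]

Let $H\in\cG$, and take the layers and the tree-decomposition from Theorem~\ref{thm:dew}. For $i\in\mathbb{Z}_q$, obtain $H_i$ from $H$ by deleting the layers whose index is congruent to $i$. Each component of $H_i$ meets fewer than $q$ layers, so it has a tree-decomposition with bags of size at most $w$. Hence $H_i$ is a spanning subgraph of a chordal graph with clique number at most $w$.

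Apply Proposition~\ref{pro:chordal} to this chordal graph. We get $s^w$ subsets of $V(H_i)$, each inducing a subgraph of $H$ with treedepth at most $d$. Each vertex of $H_i$ lies in $(s-1)^w\geq(1-1/q)s^w$ of these subsets. Each vertex of $H$ belongs to $q-1$ of the graphs $H_i$. In total we have $N$ subsets, counted with multiplicity, and each vertex of $H$ lies in at least $(1-1/q)^2N$ of them.

Let $m$ be large, and apply Proposition~\ref{pro:round} to the subgraph induced by each subset. This gives $a=Nm$ independent sets of $H$ that cover each vertex at least
\[
b=\left\lfloor(1-1/q)^2N\left(m/c-d2^d\right)\right\rfloor
\]
times. Keeping exactly $b$ of these sets at each vertex gives an $(a{:}b)$-colouring. The numbers $a$ and $b$ do not depend on $H$, and $a/b\to c(1-1/q)^{-2}$ as $m\to\infty$.
\end{proof}

Lemmas~\ref{lem:stars} and~\ref{lem:uniform} give $\limsup_{\Delta\to\infty}\chi'_s(\cG,\Delta)/\Delta\leq\chi_f(\cG)$.

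For the reverse inequality we follow~\cite{CJKP}. Let $H\in\cG$ have $n$ vertices, let $\Delta\geq n$, and attach $\Delta-n+1$ pendant edges to every vertex of $H$. The new graph is in $\cG$ and has maximum degree at most $\Delta$. In a strong edge colouring of it, the pendant edges at each vertex have distinct colours, and adjacent vertices of $H$ have disjoint sets of these colours. Thus
\begin{equation}\label{eq:lower}
\chi'_s(\cG,\Delta)\geq\chi_f(H)(\Delta-n+1).
\end{equation}
Letting $\Delta\to\infty$ and then taking the supremum over $H$ completes the proof of Theorem~\ref{thm:general}.

\section{Conclusion}

The same arguments determine the strong chromatic index up to an additive constant in other classes. Ringel~\cite{Ringel} proved that every graph with a 1-drawing on the torus is 9-colourable. Adding both diagonals to each face of the $3\times 3$ toroidal grid gives a 1-drawing of $K_9$. Theorem~\ref{thm:general}(i) and~\eqref{eq:lower} therefore give the following.

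\begin{corollary}
If $\cG$ is the class of graphs with a 1-drawing on the torus, then $\chi'_s(\cG,\Delta)=9\Delta+O(1)$.
\end{corollary}

A graph is \emph{IC-planar} if it has a 1-drawing in the plane in which the two edges at each crossing have four distinct ends, and these sets of four ends are pairwise disjoint. Kr\'al' and Stacho~\cite{KS} proved that such graphs are 5-colourable.

\begin{corollary}
If $\cG$ is the class of IC-planar graphs, then $\chi'_s(\cG,\Delta)=5\Delta+O(1)$.
\end{corollary}
\begin{proof}
The graph $K_5$ is IC-planar, so the argument for~\eqref{eq:lower} gives the lower bound $5(\Delta-4)$.

For the upper bound, fix an IC-planar drawing of $G$ and an orientation with out-degrees at most 4. Let $X(v)$ be the set of four ends that contains $v$ if there is one, and let $X(v)=\{v\}$ otherwise. To an edge with head $u$ and tail $v$, assign the set $\{u\}\cup X(v)$ with centre $u$. Corollary~\ref{cor:centred}, with $r=5$ and $\lambda=16$, partitions $E(G)$ into at most $\Delta+400$ matchings, in each of which the assigned sets are pairwise disjoint.

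Let $M$ be one of these matchings, and consider a crossing whose four ends are all covered by $M$. If one of them were the tail of an edge $e\in M$, then all four would lie in the set assigned to $e$. No other edge of $M$ could cover them, which is impossible. So all four are heads of edges of $M$. Hence, in the subgraph induced by the ends of $M$, no edge of $M$ is crossed, and contracting $M$ keeps the sets of four ends pairwise disjoint. Thus $G_M$ is IC-planar, and Lemma~\ref{lem:product} gives $\chi'_s(G)\leq 5(\Delta+400)$.
\end{proof}

For 1-planar graphs, we have not determined the additive constant, which lies between $-12$ and $192$.

\medskip

\noindent\textbf{Question. }
Does every 1-planar graph of sufficiently large maximum degree $\Delta$ satisfy $\chi'_s(G)\leq 6\Delta-12$?

\appendix
\section{Proofs of Propositions}

Let $H$ be a connected chordal graph, and let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. We need two known properties of these layers (see~\cite{KP}).

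\medskip

\noindent(A) \emph{If $i\geq 1$ and $Y\subseteq L_i$ induces a connected subgraph, then the neighbours of $Y$ in $L_{i-1}$ form a clique.}

\begin{proof}
This is clear for $i=1$. Let $i\geq 2$, and suppose that two such neighbours $x$ and $y$ are nonadjacent. Take a shortest path from $x$ to $y$ with its interior in $Y$, and a shortest one with its interior in $L_0\cup\cdots\cup L_{i-2}$. No edge joins their interiors, so together they form an induced cycle of length at least four. This is a contradiction.
\end{proof}

\noindent(B) \emph{If $i\geq 1$, then the vertices of any clique in $L_i$ have a common neighbour in $L_{i-1}$.}

\begin{proof}
The neighbourhoods of these vertices in $L_{i-1}$ are nonempty, so it suffices to show that they are nested. If they are not, there are vertices $u,v$ of the clique and $x,y\in L_{i-1}$ with $ux,vy\in E(H)$ and $uy,vx\notin E(H)$. By (A), $x$ and $y$ are adjacent. Then $uxyvu$ is an induced 4-cycle, a contradiction.
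\end{proof}

\noindent\textbf{Proof of Proposition~\ref{pro:chordal}: }
We use induction on $w$. If $w=1$, then $H$ has no edges and any map will do. Let $w\geq 2$. We may assume that $H$ is connected, and we take the layers $L_i$ as above. By (B), each $H[L_i]$ is a chordal graph with clique number at most $w-1$. Define $\phi_1,\ldots,\phi_{w-1}$ on each layer by the induction hypothesis, and put $\phi_w(v)=i\bmod s$ for $v\in L_i$.

Fix $\alpha$ and let $Z_i=X_\alpha\cap L_i$. Each component of $H[Z_i]$ has an elimination forest that is a single tree of height at most $s^{w-1}$. Let $Y$ be such a component with a neighbour in $Z_{i-1}$. By (A), its neighbours in $Z_{i-1}$ form a clique, so they lie on one path from the root in one of the trees for $Z_{i-1}$. Make the root of the tree for $Y$ a child of the deepest of these neighbours.

Doing this for every such $Y$ gives an elimination forest of $H[X_\alpha]$. A path from a root passes through consecutive nonempty sets $Z_i$, and it uses one tree in each. Since $Z_i$ is empty whenever $i\equiv\alpha_w\pmod s$, the height is at most $(s-1)s^{w-1}\leq s^w$.\hfill\qed

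\medskip

\noindent\textbf{Proof of Proposition~\ref{pro:round}: }
Fix an elimination forest of height at most $d$, and a random independent set $I$ that contains each vertex with probability at least $1/c$. We decide which of $I_1,\ldots,I_m$ contain each vertex, treating ancestors before descendants.

Let $A(v)$ be the set of proper ancestors of $v$. For $P\subseteq A(v)$, put
\begin{gather*}
J_P=\{j\colon I_j\cap A(v)=P\},\qquad \pi_P=\Pr(I\cap A(v)=P),\\
\theta_P=\Pr(v\in I\mid I\cap A(v)=P),
\end{gather*}
where $\theta_P=0$ if $\pi_P=0$. For each $P$, add $v$ to exactly $\lfloor\theta_P|J_P|\rfloor$ of the sets $I_j$ with $j\in J_P$. If $P$ contains a neighbour of $v$, then $\theta_P=0$. Since every edge joins a vertex to one of its ancestors, the sets $I_j$ are independent.

We claim that for all $v$ and $P\subseteq A(v)$,
\[
\bigl||J_P|-m\pi_P\bigr|\leq|A(v)|.
\]
At a root, both sides are zero. On passing from $v$ to a child, the set $J_P$ splits into two parts, whose sizes are within 1 of $\theta_P|J_P|$ and $(1-\theta_P)|J_P|$. The corresponding probabilities are $\theta_P\pi_P$ and $(1-\theta_P)\pi_P$. So the error grows by at most 1, and the claim follows by induction.

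As $|A(v)|\leq d-1$, the number of sets containing $v$ is
\[
\sum_{P\subseteq A(v)}\lfloor\theta_P|J_P|\rfloor\;\geq\;\sum_{P\subseteq A(v)}(m\theta_P\pi_P-d)\;\geq\; m\Pr(v\in I)-d2^d\;\geq\;\frac{m}{c}-d2^d.
\]
\hfill\qed

\end{document}
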